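\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Structure of groups in the Clifford hierarchy and a classification of transversal gates on stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Jochym-O'Connor, Kubica and Yoder confines the transversal gates of a stabilizer code to the Clifford hierarchy. These gates form a group, whereas the hierarchy does not. We determine all groups that lie between the Pauli group and the hierarchy, for any number of qudits of prime dimension. They are the Clifford conjugates of groups of explicit triangular gates. As an application we determine which sets of gates can be transversal on a stabilizer code. The known necessary condition turns out to be sufficient, the distance of the code can be arbitrarily large, and permuting the physical sites gives no further groups. In particular every transversal gate is generalized semi-Clifford, although this fails for the hierarchy as a whole.
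\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{JKY} Jochym-O'Connor, Kubica and Yoder proved that every transversal logical gate of an error detecting stabilizer code belongs to the Clifford hierarchy of Gottesman and Chuang \cite{GC}. This is one of a series of restrictions \cite{ZCC},\cite{EK},\cite{BK},\cite{AJ} which address the following basic question in quantum fault tolerance.

\medskip

\noindent{\it Which sets of logical gates can be transversal on a stabilizer code?}

\medskip

Constructions are known for many special gate sets, mostly Clifford gates and diagonal gates (see for example \cite{KLZ},\cite{CAB}). To our knowledge no condition has been shown to be both necessary and sufficient.

The transversal gates of a code form a group containing the Pauli group. The hierarchy is not closed under multiplication, so one is led to ask which such groups it contains. Anderson \cite{A} studied the groups in the qubit hierarchy that consist of {\it generalized semi-Clifford} gates, which are products of a Clifford gate, a monomial matrix and another Clifford gate. He left open whether there are other groups. It was conjectured in \cite{ZChC} that every gate of the hierarchy has this form. This is true on the third level \cite{BS} and on the fourth \cite{MSD},\cite{WZ}, but it is false from the fifth level on (see \cite{WZ} and the references there).

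We settle both problems. Our method is to show that such a group acts by triangular maps, and then to view these maps as symmetries of a product of higher degree abelian groups. The cubes of this product form a stabilizer state, and deleting one vertex of the cube gives a code.

Let $p$ be a prime, $\zeta=e^{2\pi i/p}$ and $H_n=\mathbb{C}^{\F^n}$. A {\bf gate} on $n$ qudits is a unitary operator on $H_n$ taken modulo scalars. For $v=(a,b)\in\F^{2n}$ we put $W(v)\ket{x}=\zeta^{b\cdot x}\ket{x+a}$. The unitary scalar multiples of the $W(v)$ are the Pauli operators, and the corresponding gates form the Pauli group $\cP_n\simeq\F^{2n}$. The {\bf Clifford hierarchy} is the union of the sets
$$\cC_1=\cP_n,\qquad \cC_{k+1}=\{g~|~g\cP_ng^{-1}\subseteq\cC_k\}.$$
The set $\cC_2$ is the Clifford group.

\begin{definition}\label{tridef} A {\bf type} is a sequence $\tau=(n_1,\dots,n_r;t)$ of integers with sum $n$, where $r\geq 0$, $n_i\geq 1$ and $t\geq 0$. Let $m=n-t$ and write $x\in\F^m$ as $(x_1,\dots,x_r)$ with $x_i\in\F^{n_i}$. A gate on $H_n=H_m\otimes H_t$ is {\bf triangular} of type $\tau$ if it has the form
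\begin{equation}\label{form}
\ket{x}\otimes\psi~\mapsto~\theta(x)\,\ket{\pi(x)}\otimes W(\lambda(x))\,C\psi
\end{equation}
where $C$ is a Clifford operator on $H_t$, $\lambda:\F^m\rightarrow\F^{2t}$ is any function, and
\begin{enumerate}
\item the values of $\theta$ are roots of unity of $p$-power order,
\item $\pi(x)_i=A_ix_i+f_i(x_1,\dots,x_{i-1})$ with $A_i\in{\rm GL}_{n_i}(\F)$ and arbitrary functions $f_i$.
\end{enumerate}
We denote the set of these gates by $\cT_\tau$.
\end{definition}

\begin{theorem}[Groups in the hierarchy]\label{groups} Let $G$ be a finite or infinite group of gates containing $\cP_n$. The following are equivalent.
\begin{enumerate}
\item $G$ is contained in the Clifford hierarchy.
\item $\cP_n$ is contained in a normal, locally finite $p$-subgroup of $G$.
\item There are a type $\tau$ and a Clifford gate $c$ such that $G\subseteq c\cT_\tau c^{-1}$.
\end{enumerate}
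\end{theorem}

Each $\cT_\tau$ is itself a group and there are $2^n$ types. So up to Clifford conjugation at most $2^n$ of these groups are maximal.

We use the general notion of transversality from \cite{EK} and \cite{JKY}, in which the physical qudits are partitioned into sites.

\begin{definition}\label{codedef} A {\bf stabilizer code} with $\ell$ {\bf sites} is an isometry $E:H_n\rightarrow H_{k_1}\otimes\dots\otimes H_{k_\ell}$ with the two properties below. Here we say that a unitary $R$ {\bf implements} a gate $g$ if $RE=Eu$ for some unitary $u$ representing $g$.
\begin{enumerate}
\item The image of $E$ is the common fixed space of a group of Pauli operators.
\item Every element of $\cP_n$ is implemented by a Pauli operator.
\end{enumerate}
The {\bf distance} is the least number of sites in the support of a Pauli operator that implements a gate other than $1$. An operator is {\bf transversal} if it is a tensor product $R_1\otimes\dots\otimes R_\ell$ of unitaries on the sites.
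\end{definition}

\begin{theorem}[Classification of transversal gate sets]\label{trans} Let $S$ be a finite set of gates on $n$ qudits and let $G$ be the group generated by $S$ and $\cP_n$. The following are equivalent.
\begin{enumerate}
\item On some stabilizer code of distance at least $2$ every gate in $S$ is implemented by a transversal operator.
\item $G$ is contained in the Clifford hierarchy.
\item There are a type $\tau$ and a Clifford gate $c$ such that $S\subseteq c\cT_\tau c^{-1}$.
\end{enumerate}
\end{theorem}

For example let $p=2$ and $\tau=(1,\dots,1;t)$. Then all of the following are transversal on one code: every multiply controlled NOT on the first $m$ qubits whose target comes after its controls (and so every map $x\mapsto ux+w$ modulo $2^m$ with $u$ odd), the $T$ gate on each of these qubits, every Pauli operator on the last $t$ qubits selected by an arbitrary function of the first $m$, and the full Clifford group of the last $t$ qubits.

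Both directions of theorem \ref{trans} hold in a stronger form.

\begin{theorem}[Extended classification]\label{ext} The conditions in theorem \ref{trans} are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item On some stabilizer code of distance at least $2$ every gate in $S$ is implemented by a transversal operator followed by a permutation of sites of equal size.
\item For every $\delta\geq 2$ there is a stabilizer code of distance at least $\delta$, with at most $\delta^{O_S(1)}$ sites of $n$ qudits each, on which every $g\in G$ is implemented by applying $g$ on a fixed set of sites and its complex conjugate $\overline{g}$ on the others.
\end{enumerate}
\end{theorem}

Note that the implication from the first condition to the second is the theorem of \cite{JKY}. We do not claim that $G$ is the whole transversal group of our code. We also do not treat groups that omit the Pauli gates, or Pauli groups over $\mathbb{Z}/q$ for composite $q$.

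The Eastin-Knill theorem \cite{EK} says that the transversal gates of an error detecting code form a finite group. For stabilizer codes we obtain the following refinement.

\begin{theorem}\label{cons} Take a stabilizer code of distance at least $2$ with $n$ logical qudits. Let $G$ be the group of all gates implemented by transversal operators followed by permutations of the sites. Then $G$ is finite and the following hold.
\begin{enumerate}
\item Every element of $G$ is generalized semi-Clifford.
\item $G$ has a normal $p$-subgroup whose quotient embeds into ${\rm Sp}_{2n}(\F)$.
\item If the Clifford gates in $G$ have no common nonzero invariant isotropic subspace in $\F^{2n}$ then every element of $G$ is a Clifford gate.
\end{enumerate}
\end{theorem}

\section{Structure of groups in the Clifford hierarchy}

For $v=(a,b)$ and $v'=(a',b')$ let $\beta(v,v')=b\cdot a'$. Then
\begin{equation}\label{weyl}
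W(v)W(v')=\zeta^{\beta(v,v')}W(v+v').
\end{equation}
Orthogonality in $\F^{2n}$ refers to the symplectic form $\beta(v,v')-\beta(v',v)$, which vanishes exactly when $W(v)$ and $W(v')$ commute. A Clifford operator $C$ satisfies
\begin{equation}\label{cliff}
CW(v)C^{-1}=\chi_C(v)W(\sigma_Cv)
\end{equation}
for a symplectic map $\sigma_C$ and scalars $\chi_C(v)$. Since $W(v)^{p^2}=I$ for every $v$, we have $\chi_C(v)^{p^2}=1$. We use the standard fact that every symplectic map occurs as some $\sigma_C$. By Witt's theorem it follows that the Clifford group is transitive on the isotropic subspaces of a given dimension.

For a gate $g$ and $w\in\cP_n$ let $\partial_wg=wgw^{-1}g^{-1}$. The next lemma collects well known facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A linear space of operators on $H_n$ that is invariant under conjugation by $\cP_n$ is spanned by some of the $W(v)$.
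\item A gate that commutes with all elements of $\cP_n$ belongs to $\cP_n$.
\item A gate $g$ is in $\cC_k$ if and only if $\partial_{w_k}\cdots\partial_{w_1}g=1$ for all $w_1,\dots,w_k\in\cP_n$. The set $\cC_k$ is finite and invariant under Clifford conjugation.
\end{enumerate}
\end{lemma}

\begin{proof} The $W(v)$ form a basis of joint eigenvectors for the conjugation action of $\cP_n$, and they belong to distinct characters. This gives the first statement. It gives the second too, because a representative of such a gate is a joint eigenvector.

By induction $\cC_k$ is invariant under Clifford conjugation. It is clearly invariant under right multiplication by $\cP_n$, and so also under left multiplication. Hence $g\in\cC_{k+1}$ if and only if $\partial_wg=w(gw^{-1}g^{-1})\in\cC_k$ for all $w$. Together with the second statement this proves the criterion. Finally, the map $w\mapsto gwg^{-1}$ determines the coset $g\cP_n$, so $\cC_k$ is finite by induction.
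\end{proof}

\subsection{Triangular groups}

Consider two operators $g,g'$ of the form (\ref{form}) with data $(\theta,\pi,\lambda,C)$ and $(\theta',\pi',\lambda',C')$. For the moment we allow arbitrary permutations $\pi,\pi'$ and arbitrary functions $\theta,\theta'$ of modulus one. By (\ref{weyl}) and (\ref{cliff}) the product $gg'$ has the same form, with data
\begin{equation}\label{product}
\big((\theta\circ\pi')\,\theta'\,\eta,~~\pi\circ\pi',~~\lambda\circ\pi'+\sigma_C\lambda',~~CC'\big)
\end{equation}
for some function $\eta$ with $\eta^{p^2}=1$.

For $e\geq 2$ let $\cT_{\tau,e}$ be the set of gates in $\cT_\tau$ that can be written with $\theta^{p^e}=1$. Then $\cT_\tau$ is the increasing union of these sets.

\begin{lemma}\label{trigroup} The set $\cT_{\tau,e}$ is a finite group. The map
$$\cT_{\tau,e}\rightarrow{\rm GL}_{n_1}(\F)\times\dots\times{\rm GL}_{n_r}(\F)\times{\rm Sp}_{2t}(\F)$$
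given by $(A_1,\dots,A_r,\sigma_C)$ is a homomorphism, and its kernel is a $p$-group containing $\cP_n$. The group $\cT_\tau$ is contained in the Clifford hierarchy.
\end{lemma}

\begin{proof} The set is finite and by (\ref{product}) it is closed under multiplication, so it is a group. A gate determines $\pi$ and $\sigma_C$, and (\ref{product}) shows that the map is a homomorphism. Its kernel $N$ clearly contains $\cP_n$.

If $\sigma_C=1$ then $C$ is a Pauli operator by lemma \ref{basic}, and it can be absorbed into $\lambda$ and $\theta$ up to a global scalar. Thus every element of $N$ has a unique expression with $C=I$ and $\theta(0)=1$. The number of choices for $\theta$, $\lambda$ and the $f_i$ is a power of $p$, so $N$ is a $p$-group.

If $g\in\cT_{\tau,e}$ and $w\in\cP_n$ then $\partial_wg\in N$. Since $N$ is nilpotent, a bounded number of further derivatives gives $1$. By lemma \ref{basic} the gate $g$ is in the hierarchy.
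\end{proof}

\subsection{Normal $p$-subgroups}

Let $[g,y]=g^{-1}y^{-1}gy$. An element $y$ of a group is a {\it left Engel element} if for every $g$ the iterated commutator $[\dots[[g,y],y],\dots,y]$ is eventually $1$. We will use the following theorem of Gruenberg \cite{Gr} (see also \cite[Chapter 8]{We}). For finite groups it is due to Baer.

\begin{proposition}\label{engel} In a group of invertible matrices over a field the left Engel elements form a normal, locally nilpotent subgroup.
\end{proposition}

\begin{lemma}\label{normalp} Let $G\supseteq\cP_n$ be a group contained in the Clifford hierarchy. Then $\cP_n$ lies in a normal, locally finite $p$-subgroup of $G$.
\end{lemma}

\begin{proof} The group $G$ acts faithfully by conjugation on the space of operators on $H_n$, so it is a matrix group. We have $(\partial_wg)^{-1}=[g^{-1},w^{-1}]$. Iterating this and using lemma \ref{basic}, we see that every element of $\cP_n$ is a left Engel element of $G$. By proposition \ref{engel} the group $\cP_n$ lies in a normal, locally nilpotent subgroup. In a locally nilpotent group the elements of $p$-power order form a characteristic, locally finite subgroup.
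\end{proof}

Fixed point arguments for $p$-groups were used in \cite{BS} and \cite{MSD} to put single gates into generalized semi-Clifford form. We need a version that is compatible with a whole group.

\begin{lemma}\label{center} Let $N\supseteq\cP_n$ be a locally finite $p$-group of gates. Then its center $Z(N)$ is contained in $\cP_n$ and it meets every nontrivial normal subgroup of $N$ nontrivially.
\end{lemma}

\begin{proof} The first claim follows from lemma \ref{basic}. Let $R$ be a normal subgroup and $1\neq h\in R$. If $F$ is a finite subgroup of $N$ containing $\cP_n$ and $h$ then $R\cap Z(F)$ is a nontrivial subgroup of $\cP_n$. It can only shrink as $F$ grows. Choose $F$ for which it is smallest. Every element of $N$ generates a finite group together with $F$, and so it commutes with $R\cap Z(F)$.
\end{proof}

We call a group of gates {\bf primitive} if the only commutative unital $*$-algebra of operators that it preserves under conjugation is the algebra of scalars.

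\begin{lemma}\label{primitive} Let $K$ be a primitive group of gates on $t$ qudits and let $L\supseteq\cP_t$ be a normal, locally finite $p$-subgroup of $K$. Then $L=\cP_t$. In particular $K$ consists of Clifford gates.
\end{lemma}

\begin{proof} By lemma \ref{center} the center $Z(L)$ corresponds to a subspace $Y\subseteq\F^{2t}$. Conjugation by $K$ preserves $Z(L)$ and the commutation relations between the operators $W(v)$, $v\in Y$. Hence it preserves the commutative $*$-algebra spanned by the $W(v)$ with $v\in Y\cap Y^\perp$. As $K$ is primitive, $Y\cap Y^\perp=0$.

If $h\in L$ then conjugation by $h$ multiplies each $W(v)$ with $v\in Y$ by a scalar, and these scalars form a character of $Y$. This defines a homomorphism from $L$ to the dual group of $Y$. Its kernel meets $Z(L)$ trivially because $Y\cap Y^\perp=0$. By lemma \ref{center} the kernel is trivial, so $|L|\leq|Y|\leq|\cP_t|$.
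\end{proof}

\subsection{Permutation groups containing the translations}

The next lemma is a relative of Kaloujnine's triangular description of the Sylow subgroups of symmetric groups \cite{Ka}.

\begin{lemma}\label{perm} Let $\Gamma$ be a group of permutations of $\F^m$ with a normal $p$-subgroup $\Gamma_0$ that contains all translations. Then after a linear change of coordinates there is a decomposition $m=n_1+\dots+n_r$ for which every $\pi\in\Gamma$ satisfies the second condition of definition \ref{tridef}.
\end{lemma}

\begin{proof} We use induction on $m$, the case $m=0$ being trivial. If $m>0$ then $Z(\Gamma_0)$ is nontrivial. A permutation commuting with all translations is a translation. So $Z(\Gamma_0)$ consists of the translations by a nonzero subspace $Y$. Since $Z(\Gamma_0)$ is normal in $\Gamma$, for each $\pi\in\Gamma$ there is $A\in{\rm GL}(Y)$ such that
$$\pi(x+y)=\pi(x)+Ay\qquad(x\in\F^m,~y\in Y).$$
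Write $\F^m=X'\oplus Y$. Then $\pi(x',y)=(\pi'(x'),Ay+f(x'))$ for a permutation $\pi'$ of $X'$ and a function $f$. The map $\pi\mapsto\pi'$ is a homomorphism whose image satisfies the hypothesis on $X'$. We apply the induction hypothesis to this image and take $Y$ as the last block.
\end{proof}

\subsection{Blocks and phases}

\begin{proposition}\label{structure} Let $G$ be a group of gates with a normal, locally finite $p$-subgroup $N\supseteq\cP_n$. Then a Clifford conjugate of $G$ lies in some $\cT_\tau$.
\end{proposition}

\begin{proof} Let $\cA$ be a commutative unital $*$-algebra preserved by $G$, of the largest possible dimension. By lemma \ref{basic} it is spanned by the $W(v)$ with $v$ in an isotropic subspace. After a Clifford conjugation $\cA$ is the algebra of diagonal operators on the first $m$ qudits. Let $t=n-m$. Every $g\in G$ permutes the minimal projections of $\cA$, so
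$$g=\sum_{x\in\F^m}\ket{\pi_g(x)}\bra{x}\otimes g_x$$
where the unitaries $g_x$ on $H_t$ are defined up to a common scalar. We write $X^a\in\cP_n$ for the translation of $x$ by $a$.

First we determine the blocks $g_x$. The map $g\mapsto g_0$ is a homomorphism from the stabilizer $\{g\in G~|~\pi_g(0)=0\}$ to the group of gates on $t$ qudits. Let $K$ be its image and let $L$ be the image of the stabilizer in $N$. Then $L$ is a normal, locally finite $p$-subgroup of $K$ containing $\cP_t$. For any $g$ and $x$ the element $X^{-\pi_g(x)}gX^x$ is in the stabilizer, and its block at $0$ is $g_x$. Therefore all blocks of elements of $G$ lie in $K$, and all blocks of elements of $N$ lie in $L$.

It follows that if $K$ preserves a commutative unital $*$-algebra $\cB$ then $G$ preserves the algebra of the operators $\sum_x\ket{x}\bra{x}\otimes b_x$ with $b_x\in\cB$. By the choice of $\cA$ the group $K$ is primitive. Lemma \ref{primitive} shows that $L=\cP_t$ and that every $g_x$ is a Clifford operator.

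Let $g\in G$, $x\in\F^m$ and $a=\pi_g(x)-\pi_g(0)$. The element $g^{-1}X^ag$ is in $N$ and its block at $0$ is $g_x^{-1}g_0$. So $g_x\in g_0\cP_t=\cP_tg_0$. This means that $g$ has the form (\ref{form}) with $C=g_0$, $\pi=\pi_g$ and some function $\theta=\theta_g$ of modulus one.

Next we determine the phases. Let $Q$ be the quotient of the unit circle by the roots of unity of $p$-power order, written additively. Let $B$ be the group of functions $\F^m\rightarrow Q$ modulo the constant functions. Multiplication by $p$ is bijective on $Q$, and hence on $B$. The only translation invariant element of $B$ is $0$. Indeed, if $\phi(x+a)-\phi(x)$ depends only on $a$ then it defines a homomorphism $\F^m\rightarrow Q$, which must vanish.

Let $\gamma(g)\in B$ be the class of $\theta_g$. It does not depend on the way in which $g$ is written in the form (\ref{form}), since $C$ is unique up to a Pauli operator. We have $\gamma=0$ on $\cP_n$, and (\ref{product}) gives
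\begin{equation}\label{cocycle}
\gamma(gh)=\gamma(g)\circ\pi_h+\gamma(h).
\end{equation}
Let $F$ be a finite subgroup of $N$ containing $\cP_n$. Since $|F|$ is a power of $p$ we can put $\phi=|F|^{-1}\sum_{g\in F}\gamma(g)$. Averaging (\ref{cocycle}) over $g\in F$ gives $\gamma(h)=\phi-\phi\circ\pi_h$ for $h\in F$. Taking $h=X^a$ we see that $\phi$ is translation invariant, so $\phi=0$. Thus $\gamma$ vanishes on $F$, and hence on all of $N$.

Now let $g\in G$. For each $a$ there is $h\in N$ with $gX^a=hg$. Applying (\ref{cocycle}) to both sides shows that $\gamma(g)$ is translation invariant. So $\gamma(g)=0$. After division by a constant the values of $\theta_g$ are therefore roots of unity of $p$-power order.

Finally we apply lemma \ref{perm} to the group of the $\pi_g$, with $\Gamma_0$ the image of $N$. A linear change of the coordinates $x$ is a Clifford conjugation and it preserves everything proved so far.
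\end{proof}

Lemma \ref{normalp}, proposition \ref{structure} and lemma \ref{trigroup} give the three implications $1\Rightarrow 2\Rightarrow 3\Rightarrow 1$ of theorem \ref{groups}.

\section{Applications to stabilizer codes}

We begin with the restriction on a given code. We need the following case of the cleaning lemma of Bravyi and Terhal \cite{BT}.

\begin{proposition}[Cleaning]\label{clean} In a stabilizer code of distance at least $2$, for every site $j$ and every $w\in\cP_n$ there is a Pauli operator that implements $w$ and acts as the identity on site $j$.
\end{proposition}

Taking commutators with cleaned operators is the method of \cite{BK} and \cite{JKY}. We apply it to all conjugates of the Pauli group at once, which lets us include permutations of the sites.

\begin{lemma}\label{necessary} Take a stabilizer code of distance at least $2$. Let $G$ be the group of all gates implemented by transversal operators followed by permutations of the sites. Then $G$ is a finite subgroup of the Clifford hierarchy, and $\cP_n$ lies in a normal $p$-subgroup of $G$.
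\end{lemma}

\begin{proof} Let $T_j$ be the group of gates implemented by a transversal operator that is the identity outside the first $j$ sites. Then $1=T_0\subseteq T_1\subseteq\dots\subseteq T_\ell$, and each $T_j$ is normal in $T_\ell$.

Call a gate {\it cleanable} if for each $j$ it has a transversal implementation that is the identity on site $j$. Pauli gates are cleanable by proposition \ref{clean}. Conjugates of cleanable gates by elements of $G$ are cleanable, because conjugating the implementations only permutes their supports.

Let $h$ be cleanable and $g\in T_j$. Implement $h$ avoiding site $j$, and implement $g$ on the first $j$ sites. The commutator of these two operators is the identity on all sites from the $j$-th on. So $hgh^{-1}g^{-1}\in T_{j-1}$.

Let $N\subseteq T_\ell$ be the normal closure of $\cP_n$ in $G$. It is generated by cleanable gates, so it acts trivially on each $T_j/T_{j-1}$. Hence the groups $N\cap T_j$ form a central series of $N$. For $g\in G$ and $w\in\cP_n$ we have $\partial_wg\in N$, and $\ell$ further derivatives give $1$. By lemma \ref{basic} the group $G$ lies in the finite set $\cC_{\ell+1}$. The finite nilpotent group $N$ is generated by elements of order $p$, so it is a $p$-group.
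\end{proof}

In the next three subsections we construct codes for the group $\cT_{\tau,e}$. The type $\tau$ and the integer $e\geq 2$ are fixed, and we put $D=epn$.

\subsection{Polynomials on cubes}

For $\omega\in\{0,1\}^M$ and $J\subseteq\{1,\dots,M\}$ let $\omega_J=\prod_{j\in J}\omega_j$. Let $\epsilon(\omega)=1$ if $\omega$ has an odd number of ones and $\epsilon(\omega)=-1$ otherwise. Every function $c$ from $\{0,1\}^M$ to an abelian group $B$ has a unique expansion $c(\omega)=\sum_J\omega_Jb_J$ with $b_J\in B$. We say that $c$ has degree at most $d$ if $b_J=0$ whenever $|J|>d$. The following two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{degree} Let $c:\{0,1\}^M\rightarrow B$ have degree at most $d<M$. Then $\sum_\omega\epsilon(\omega)c(\omega)=0$. If $c\neq 0$ then $c$ is nonzero at $2^{M-d}$ or more points.
\end{lemma}

\begin{proof} If $|J|<M$ then $\sum_\omega\epsilon(\omega)\omega_J=0$, as we see by flipping a coordinate outside $J$. For the second statement take a maximal set $J$ with $b_J\neq 0$. However we fix the coordinates outside $J$, the restricted function has $b_J$ as its top coefficient, and so it is not zero.
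\end{proof}

\begin{lemma}\label{compose} Let $j\leq n$, let $B$ be an abelian group with $p^eB=0$ and let $\phi:\F^j\rightarrow B$ be any function. If $c:\{0,1\}^M\rightarrow\F^j$ has degree at most $d$ then $\phi\circ c$ has degree at most $Dd$.
\end{lemma}

\begin{proof} Extend $\phi$ linearly to the group ring $\Lambda=\mathbb{Z}[\F^j]$ and let $\mathfrak{a}$ be the augmentation ideal. This ideal is generated by the $j$ elements $[u]-1$, where $u$ runs over a basis of $\F^j$. We have $([u]-1)^p\in p\Lambda$. Hence $\mathfrak{a}^{pn}\subseteq p\Lambda$ and $\mathfrak{a}^D\subseteq p^e\Lambda$, so $\phi$ vanishes on $\mathfrak{a}^D$. If $c(\omega)=\sum_J\omega_Jb_J$ then
$$[c(\omega)]=\prod_{|J|\leq d}\big(1+\omega_J([b_J]-1)\big).$$
Expand the product and apply $\phi$. The terms with $D$ or more factors $[b_J]-1$ vanish, and the others have degree at most $Dd$.
\end{proof}

\subsection{Cube states}

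Let $s\geq 1$ be an integer and put
$$d_i=sD^{i-1}\quad(1\leq i\leq r),\qquad d=sD^r,\qquad M=2d+1.$$
Let $\cQ$ be the group of maps $c=(c_1,\dots,c_r):\{0,1\}^M\rightarrow\F^m$ such that $c_i$ has degree at most $d_i$ for every $i$. Let $\cL$ be the group of maps $\{0,1\}^M\rightarrow\F^{2t}$ of degree at most $d$.

In the language of nilspaces \cite{HK},\cite{CS}, the set $\cQ$ consists of the $M$-dimensional cubes of $\prod_i\mathcal{D}_{d_i}(\F^{n_i})$. This is one of the modulo $p$ free nilspaces of Szegedy \cite{Sz}. The next lemma says that triangular maps preserve its cubes.

\begin{lemma}\label{preserve} Let $(\theta,\pi,\lambda,C)$ be the data of a gate in $\cT_{\tau,e}$, with $\theta^{p^e}=1$. Then $c\mapsto\pi\circ c$ is a permutation of $\cQ$. For every $c\in\cQ$ we have
$$\lambda\circ c\in\cL,\qquad\prod_\omega\theta(c(\omega))^{\epsilon(\omega)}=1.$$
\end{lemma}

\begin{proof} The function $f_1$ is constant. For $i>1$, lemma \ref{compose} shows that $f_i(c_1,\dots,c_{i-1})$ has degree at most $Dd_{i-1}=d_i$. So $c\mapsto\pi\circ c$ maps $\cQ$ into itself, and it is injective. By the same lemma $\lambda\circ c$ and $\theta\circ c$ have degree at most $d$ (if $r=0$ they are constant). Lemma \ref{degree}, applied in the group of $p^e$-th roots of unity, gives the last identity.
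\end{proof}

We place a copy of $H_n$ at every vertex of $\{0,1\}^M$. For a unitary matrix $u$ let $u^{(\omega)}$ be $u$ if $\epsilon(\omega)=1$, and the entrywise conjugate $\overline{u}$ if $\epsilon(\omega)=-1$. The map $u\mapsto u^{(\omega)}$ is a homomorphism. It takes Pauli operators to Pauli operators and a scalar $z$ to $z^{\epsilon(\omega)}$.

We first treat the last $t$ qudits of each vertex. For $\mu\in\cL$ let
$$\bW(\mu)=\bigotimes_\omega W(\mu(\omega))^{(\omega)}.$$

\begin{lemma}\label{phi} The map $\bW$ is a representation of $\cL$ and its fixed space is spanned by a single vector $\Phi$. For every Clifford operator $C$ on $H_t$, the vector $\Phi$ is an eigenvector of $\bC=\bigotimes_\omega C^{(\omega)}$.
\end{lemma}

\begin{proof} If $\mu,\mu'\in\cL$ then $\omega\mapsto\beta(\mu(\omega),\mu'(\omega))$ has degree at most $2d<M$. By (\ref{weyl}) and lemma \ref{degree} we get $\bW(\mu)\bW(\mu')=\bW(\mu+\mu')$. Exactly half of the subsets of $\{1,\dots,M\}$ have size at most $d$. So $|\cL|=p^{t2^M}$, which is the dimension of the space on which $\bW$ acts. The trace of $\bW(\mu)$ is zero for $\mu\neq 0$, and therefore the fixed space has dimension one.

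By (\ref{cliff}) we have
$$\bC\bW(\mu)\bC^{-1}=\kappa(\mu)\bW(\sigma_C\mu),\qquad\kappa(\mu)=\prod_\omega\chi_C(\mu(\omega))^{\epsilon(\omega)}.$$
Since $\bW$ is a representation, $\kappa$ is a character of $\cL$. The group $\cL$ is generated by the maps $\mu(\omega)=\omega_Jv$ with $|J|\leq d$ and $v\in\F^{2t}$. For such a map $\chi_C(0)=1$ gives
$$\kappa(\mu)=\chi_C(v)^{\sum_\omega\epsilon(\omega)\omega_J}=1.$$
So $\kappa=1$. The map $\mu\mapsto\sigma_C\mu$ permutes $\cL$. Hence $\bC$ normalizes the group $\bW(\cL)$ and preserves its fixed space.
\end{proof}

\begin{definition} The {\bf cube state} is the vector $\Psi=\sum_{c\in\cQ}\ket{c}\otimes\Phi$ in $\bigotimes_\omega H_n$. Here $\ket{c}=\bigotimes_\omega\ket{c(\omega)}$ is a basis vector for the first $m$ qudits of all vertices.
\end{definition}

\begin{proposition}\label{state} The cube state has the following properties.
\begin{enumerate}
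\item If $u$ represents a gate in $\cT_{\tau,e}$ then $\Psi$ is an eigenvector of $\bigotimes_\omega u^{(\omega)}$.
\item $\Psi$ is fixed by an abelian group of $p^{n2^M}$ Pauli operators, in which every element other than the identity is non-scalar at $2^{s+1}$ or more vertices.
\end{enumerate}
\end{proposition}

\begin{proof} We may assume that $u$ is given by (\ref{form}) with $\theta^{p^e}=1$. By lemma \ref{phi} we have $\bC\Phi=z\Phi$ for some scalar $z$. By lemma \ref{preserve} the operator $\bigotimes_\omega u^{(\omega)}$ takes $\ket{c}\otimes\Phi$ to
$$\Big(\prod_\omega\theta(c(\omega))^{\epsilon(\omega)}\Big)\ket{\pi\circ c}\otimes\bW(\lambda\circ c)\,\bC\Phi=z\,\ket{\pi\circ c}\otimes\Phi.$$
Summing over $c\in\cQ$ proves the first statement.

Let $\cQ^\perp$ be the group of maps $b:\{0,1\}^M\rightarrow\F^m$ such that $\sum_\omega b(\omega)\cdot c(\omega)=0$ for all $c\in\cQ$. The operators
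$$\Big(\bigotimes_\omega W(c(\omega),b(\omega))\Big)\otimes\bW(\mu)\qquad(c\in\cQ,~b\in\cQ^\perp,~\mu\in\cL)$$
fix $\Psi$ and form an abelian group of order $p^{m2^M}p^{t2^M}$.

By lemma \ref{degree} the group $\cQ^\perp$ contains every $b$ for which $\epsilon b_i$ has degree at most $M-1-d_i$ for all $i$. It contains nothing else, because
$$\sum_{j\leq d_i}\binom{M}{j}+\sum_{j\leq M-1-d_i}\binom{M}{j}=2^M.$$
Lemma \ref{degree} now shows that a nonzero $b$ is nonzero at $2^{d_i+1}\geq 2^{s+1}$ or more vertices, for some $i$. It also shows that a nonzero $c$ or $\mu$ is nonzero at $2^{M-d}=2^{d+1}\geq 2^{s+1}$ or more vertices.
\end{proof}

\subsection{Deleting a vertex}

We turn the cube state into a code by the usual puncturing argument.

\begin{proposition}\label{code} Let $G$ be a Clifford conjugate of $\cT_{\tau,e}$. There is a stabilizer code of distance at least $2^{s+1}-1$ whose sites are the nonzero vertices of $\{0,1\}^M$, and on which every $g\in G$ is implemented by $\bigotimes_{\omega\neq 0}g^{(\omega)}$.
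\end{proposition}

\begin{proof} Suppose that $G=U\cT_{\tau,e}U^{-1}$ for a Clifford operator $U$. We replace $\Psi$ by $(\bigotimes_\omega U^{(\omega)})\Psi$. Each $U^{(\omega)}$ is a Clifford operator at one vertex, so proposition \ref{state} holds for the new state with $G$ in place of $\cT_{\tau,e}$.

Separate the vertex $0$ from the others and define the linear map $E$ by
$$\Psi=\sum_{y\in\F^n}\ket{y}\otimes E\ket{y}.$$
The projection onto $\Psi$ is the average of the group in proposition \ref{state}. When we trace out the nonzero vertices, only the identity element contributes. So the reduced state at the vertex $0$ is a multiple of the identity, and after scaling $E$ is an isometry.

For a unitary $u$ on $H_n$, an operator $R$ on the other vertices and a scalar $z$, comparing the coefficients of $\ket{y}$ gives
\begin{equation}\label{transfer}
(\overline{u}\otimes R)\Psi=z\Psi\quad\Longleftrightarrow\quad RE=zEu.
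\end{equation}
Since $u^{(0)}=\overline{u}$, the claim about the gates follows from proposition \ref{state}.

It remains to check definition \ref{codedef} and the distance. Let $\Sigma\subseteq(\F^{2n})^{\{0,1\}^M}$ be the space of labels of the Pauli operators in proposition \ref{state}. It is isotropic of dimension $n2^M$, so $\Sigma=\Sigma^\perp$. No nonzero element of $\Sigma^\perp$ is supported at the vertex $0$ alone. Hence the projection of $\Sigma$ to this vertex is onto $\F^{2n}$. By (\ref{transfer}) every element of $\cP_n$ is implemented by a Pauli operator.

The kernel $\Sigma_0$ of this projection has dimension $n2^M-2n$. Its elements give a group of Pauli operators on the $n(2^M-1)$ remaining qudits, and these operators fix the image of $E$. Their common fixed space has dimension $p^n$, so it is equal to this image.

A Pauli operator that implements a gate preserves the code, so its label is orthogonal to $\Sigma_0$. On the nonzero vertices the labels orthogonal to $\Sigma_0$ form a space of dimension $2n(2^M-1)-(n2^M-2n)=n2^M$. The restrictions of the elements of $\Sigma$ lie in this space and restriction is injective, so they fill it. Thus every nonzero label in it is supported on at least $2^{s+1}-1$ sites.
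\end{proof}

Note that before the Clifford conjugation this code is a product of $n$ punctured Reed-Muller type codes, one for each logical qudit, as in \cite{KLZ},\cite{CAB}. Their orders depend on the position of the qudit in the type. For $p=2$, $n=t=1$ and $s=1$ we recover the seven qubit Steane code.

We can now prove theorems \ref{trans} and \ref{ext}. The implications $5\Rightarrow 1\Rightarrow 4$ are trivial. Lemma \ref{necessary} gives $4\Rightarrow 2$ and theorem \ref{groups} gives $2\Rightarrow 3$. Assume the third condition. Since $S$ is finite, $G$ lies in a Clifford conjugate of some $\cT_{\tau,e}$. Given $\delta\geq 2$, take the least $s\geq 1$ with $2^{s+1}-1\geq\delta$. Then $2^s\leq\delta+1\leq\delta^2$. The code of proposition \ref{code} has distance at least $\delta$, and it has fewer than $2^{2sD^r+1}\leq\delta^{4D^r+1}$ sites. This proves $3\Rightarrow 5$.

\subsection{On the Eastin-Knill theorem}

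We finish with the proof of theorem \ref{cons}. By lemma \ref{necessary} the group $G$ is finite. By proposition \ref{structure}, after a Clifford conjugation it lies in some $\cT_{\tau,e}$. None of the three statements is affected by this conjugation.

The operator (\ref{form}) is the product of the monomial matrix
$$\sum_x\theta(x)\ket{\pi(x)}\bra{x}\otimes W(\lambda(x))$$
and the Clifford operator $I\otimes C$. This proves the first statement.

The target of the homomorphism in lemma \ref{trigroup} embeds into ${\rm Sp}_{2n}(\F)$. To see this, let $A=A_1\oplus\dots\oplus A_r$ act on the labels of the first $m$ qudits by $(a,b)\mapsto(Aa,(A^{-1})^Tb)$, and let $\sigma_C$ act on the labels of the last $t$ qudits. The kernel of the homomorphism is a $p$-group, which proves the second statement.

If $m>0$ then $G$ preserves the algebra of diagonal operators on the first $m$ qudits. Every Clifford gate in $G$ then preserves the corresponding $m$-dimensional isotropic subspace. Under the hypothesis of the third statement we therefore have $m=0$, and in this case $\cT_\tau$ is the Clifford group.

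\end{document}
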